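\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\p}{\mathbf{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\len}{\operatorname{len}}
\newcommand{\CLE}{\mathrm{CLE}}

\begin{document}

\title[Shortest paths in critical percolation]{Shortest paths in critical percolation:\\ Scaling limit and strong confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study shortest open paths in critical site percolation on the triangular lattice.

First, we show that macroscopically different routes are unlikely to be tied in length, even approximately. This applies to the shortest path between two given sets, and simultaneously to the interiors of all geodesics.

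Then, using the recent convergence of the chemical distance due to \DJ ankovi\'c, Markering, Miller, and Yuan, we prove that the shortest path between two uniform sites of a macroscopic cluster has a scaling limit.

Finally, we describe all geodesics of the limiting $\CLE_6$ metric. Nearby geodesics agree away from their ends, no two points are joined by more than $16$ geodesics, and the geodesic frame has dimension one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and overview}

The interfaces of critical site percolation on the triangular lattice $\T$ converge to the conformal loop ensemble $\CLE_6$ \cite{CN}. The shortest open path between two sites is much less well understood, since no local exploration traces it. The question of its length appears in Schramm's list of problems \cite{Sch}. Aizenman and Burchard \cite{AB} proved that open paths have subsequential limits as curves and that their length is superlinear. On the square lattice, Damron, Hanson, and Sosoe \cite{DHS} showed that the shortest crossing of a box is shorter than the lowest one by a power of the size. Numerical work such as \cite{PSAH} takes for granted that the shortest path has a scaling limit.

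The closest earlier results concern the metric. Building on \cite{AMY}, Miller and Yuan \cite{MY} constructed a canonical geodesic metric on the $\CLE_6$ gasket. \DJ ankovi\'c, Markering, Miller, and Yuan \cite{DMMY} proved that it is the scaling limit of the chemical (graph) distance. It follows that subsequential limits of shortest paths are geodesics. This does not give convergence of the paths: if the limit had two geodesics between the same points, the choice between them would be made by lower order terms which the metric does not see.

We rule out such ties, and so prove that the shortest path has a scaling limit. To our knowledge, macroscopic uniqueness was not known even for the exactly shortest crossing of a rectangle. For Liouville quantum gravity (LQG), uniqueness of geodesics is proved by adding a smooth function to the field \cite{MQ2}, and for continuum long-range percolation by using the randomness of a long edge \cite{DFH}. Critical percolation has no such continuous parameter, and a local change near a geodesic may simply disconnect it.

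Our strategy comes from the work of Miller and Qian \cite{MQ} on the Brownian map. They find a local configuration which captures every geodesic passing nearby. Independence across concentric annuli makes this configuration frequent enough to survive a union bound, so that exceptional geodesics are controlled along with typical ones. Bhatia and Kavvadias \cite{BK} carried this out for LQG; see \cite{BCK} for related results on Poisson roads. Our configuration is a \emph{bead}, a region which open paths can enter or leave at only two sites. Besides capturing geodesics, beads contribute independent terms to their lengths, and this is what breaks ties.

\subsection{Uniqueness of shortest paths}

Each site of $\T$ is open or closed with probability $1/2$, independently. Paths are self-avoiding, and $\len(P)$ is the number of edges of $P$. Distances and diameters are planar unless stated otherwise, and $B(z,r)$ is the box of radius $r$ around $z$.

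Fix a bounded Jordan domain $\Omega$. Let $d_n$ be the graph distance on the open sites of $\Omega_n=\T\cap n\Omega$. A positive sequence $(a_n)$ is \emph{admissible} if, for every $\eps>0$,
\begin{equation}\label{eq:adm}
\lim_{\delta\to0}\limsup_{n\to\infty}\p\left[\begin{array}{c}B(0,n)\text{ contains an open path of diameter}\\ \text{at least }\eps n\text{ and length at most }\delta a_n\end{array}\right]=0.
\end{equation}
The sequence $a_n=n$ is trivially admissible. We will see that the true scale of the chemical distance is also admissible. A \emph{$\delta$-geodesic} from $A$ to $B$ is an open path in $\Omega_n$ from $A$ to $B$ of length at most $d_n(A,B)+\delta a_n$. When $A,B$ are not mentioned, they are the endpoints of the path.

\begin{theorem}[No ties]\label{thm:ties}
Let $(a_n)$ be admissible, let $\eps>0$, and let $A_n,B_n\subseteq\Omega_n$ be deterministic. With probability tending to $1$ as $n\to\infty$ and then $\delta\to0$, the following hold.
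\begin{enumerate}[(i)]
\item If $P,Q$ are $\delta$-geodesics from $A_n$ to $B_n$, then $Q$ meets every subpath of $P$ of diameter at least $\eps n$.
\item Let $P$ be any $\delta$-geodesic, divided into consecutive parts $P_1,P_2,P_3$, where $P_1,P_3$ have diameter at least $\eps n$. Let $Q$ be any $\delta$-geodesic with the same endpoints as $P_2$. Then $Q$ meets every subpath of $P_2$ of diameter at least $\eps n$.
\end{enumerate}
\end{theorem}

In particular, with high probability all shortest crossings of a rectangle are within Hausdorff distance $o(n)$ of each other. Some condition on $P_1,P_3$ is needed in (ii), since opposite points of a cycle can be joined by two different geodesics. The proof of Theorem~\ref{thm:ties} uses only classical percolation estimates.

\subsection{The scaling limit}

Fix $m\ge1$ and let $X_n$ be the open cluster of $\Omega_n$ with the $m$th largest diameter. Let $\phi_n(x)=x/n$. Let $\mu_n$ be the counting measure on $X_n$ divided by $n^2\alpha_1(0,n)$, where $\alpha_1$ is the one-arm probability. We use the convergence theorem of \cite{DMMY} in the following form.

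\begin{enumerate}
\item[(C)] There is a sequence $(a_n)$ such that, for each $m$, $(X_n,d_n/a_n,\mu_n,\phi_n)$ converges in law to a compact metric measure space $(X,d,\mu)$ with a continuous map $\phi$ to the plane. Almost surely $\mu(X)>0$, and $\phi$ is not constant on any non-trivial path in $X$.
\end{enumerate}

The topology is that of Gromov--Hausdorff--Prokhorov for spaces carrying a function. That is, in a suitable coupling the spaces embed isometrically in one compact space, where $X_n\to X$ in the Hausdorff sense, $\mu_n\to\mu$ weakly, and $\phi_n(x_n)\to\phi(x)$ whenever $x_n\to x$. The limit is a $\CLE_6$ gasket with the metric of \cite{MY}. The condition on $\phi$ reflects the fact that the topology of the gasket is given by the diameters of connecting paths. For the measure, see also \cite{GPS,CCK}.

The wording of (C) is ours, and we treat it as a hypothesis. The results below are proved for every $\Omega$ for which it holds, and they also hold along any subsequence on which it holds.

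\begin{theorem}[Scaling limit of the shortest path]\label{thm:limit}
Assume \textup{(C)}. Almost surely, $\mu\otimes\mu$ a.e.\ pair of points of $X$ is joined by exactly one geodesic.

Let $u_n,v_n$ be independent uniform sites of $X_n$, and let $P_n$ be any shortest open path between them. Then $t\mapsto n^{-1}P_n(a_nt\wedge\len(P_n))$ converges in law, for the uniform topology, to the image under $\phi$ of the geodesic between two independent samples from $\mu/\mu(X)$.
\end{theorem}

\subsection{Strong confluence and geometric structure}

The next results cover every geodesic of $X$, including those with exceptional endpoints. They are counterparts of results proved for the Brownian map in \cite{MQ}. Geodesics are parameterized by length.

\begin{theorem}[Structure of geodesics]\label{thm:structure}
Assume \textup{(C)}. Almost surely, the following hold.
\begin{enumerate}[(i)]
\item For every geodesic $\eta\colon[0,T]\to X$ and all $0<s<t<T$, the only geodesic from $\eta(s)$ to $\eta(t)$ is $\eta|_{[s,t]}$.
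\item Any two points of $X$ are joined by at most $16$ geodesics.
\end{enumerate}
\end{theorem}

\begin{theorem}[Strong confluence]\label{thm:confluence}
Assume \textup{(C)}. Almost surely, for each $\eps>0$ there is $\delta>0$ with the following property. If $\eta\colon[0,T]\to X$ and $\eta'$ are geodesics within Hausdorff distance $\delta$ in $(X,d)$, then $\eta'$ contains $\eta([\eps,T-\eps])$.
\end{theorem}

The \emph{geodesic frame} is the set of interior points of geodesics.

\begin{corollary}\label{cor:frame}
Assume \textup{(C)}. Almost surely, the geodesic frame is covered by countably many geodesics. Its Hausdorff dimension with respect to $d$ is one.
\end{corollary}

We do not identify the law of the limiting curve or give a rate in Theorem~\ref{thm:confluence}. We also do not claim that $16$ is optimal.

\subsection{Outline}

Section~\ref{sec:prelim} collects the inputs and defines beads. In Section~\ref{sec:beads} we show that every long open path runs through a macroscopic bead, and through a five-arm site inside it. This is a version of the ``links and blobs'' picture of critical clusters \cite{Con}, and it follows from Menger's theorem and arm estimates.

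In Section~\ref{sec:fluct} we show that the length of a bead fluctuates when a box inside it is resampled. We can force the path along either of two tubes which cross twice in opposite orders. If the length were the same in both cases, the FKG inequality would produce both paths at once, and exchanging their ends would give a shorter one.

In Section~\ref{sec:ties} we find such beads in many concentric annuli around every five-arm site on a path. Their lengths are conditionally independent, so their sum is unlikely to match the length of a competing route. The expected number of five-arm sites is bounded, and a union bound gives Theorem~\ref{thm:ties}. Anticoncentration of conditionally independent sums was used for cluster sizes in \cite{BC}, and the regions between two touching loops are a basic tool in \cite{AMY}. In Section~\ref{sec:limit} we pass to the limit.

\section{Preliminaries}\label{sec:prelim}

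\subsection{Percolation review}

We use the norm $|a+be^{i\pi/3}|=\max(|a|,|b|)$ and write
\[
B(z,r)=\{y:|y-z|\le r\},\qquad A(z;r,R)=\{y:r\le|y-z|\le R\}.
\]
Radii are rounded to integers. The \emph{$r$-grid} is $r\T$. We use the RSW theorem and the FKG and BK inequalities freely; see \cite{Nol}. The letter $L$ denotes a constant which may change from line to line.

\subsubsection*{Arms}
An \emph{arm} is an open or closed crossing of an annulus. For $j\ge4$, we say that an annulus \emph{has $j$ arms} if it has $j$ disjoint arms, not all of the same color. Let $\alpha_j(r,R)$ be the probability of this for $A(0;r,R)$. Let $\alpha_1$ and $\alpha_5'$ be the probabilities of one open arm and of five disjoint open arms. There is $\gamma>0$ such that, for $1\le r\le R$,
\begin{equation}\label{eq:arms}
\begin{gathered}
\alpha_1(r,R)\le L(r/R)^{\gamma},\qquad \alpha_4(r,R)\le L(r/R)^{1+\gamma},\\
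\alpha_5(r,R)\le L(r/R)^2,\qquad \alpha_6(r,R)+\alpha'_5(r,R)\le L(r/R)^{2+\gamma}.
\end{gathered}
\end{equation}
See \cite{SW} and \cite[Sections 4 and 5]{Nol}, and \cite{BN} for $\alpha_5'$. We also have $\alpha_1(0,r)\alpha_1(r,R)\le L\alpha_1(0,R)$.

A union bound over a grid gives the following consequence, which we call the \emph{six-arm bound}. Fix $\rho>0$ and a region of diameter $O(r)$. With probability tending to $1$ as $r\to\infty$ and then $\rho'\to0$, no annulus $A(y;\rho'r,\rho r)$ centered in the region has six arms. The same is true for five disjoint open arms.

\subsubsection*{Cuts}
By Menger's theorem and planar duality, the maximal number of disjoint open arms of an annulus equals the minimal number of open sites on a circuit which goes around it. Every finite connected set $V\subseteq\T$ lies in the interior of a circuit made of neighbors of $V$.

\subsubsection*{Separation of arms}
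We need Kesten's separation lemma \cite[Lemma 2]{Kes}; see \cite[Section 4]{Nol} for the triangular lattice. For each $\eps>0$ there is an arbitrarily small $\theta>0$ such that, for large $s$ and $S=B(z,s)$, the following event $\mathrm{Sep}$ has probability at least $1-\eps$.

Any four disjoint paths of alternating colors from outside $B(z,2s)$ to $S$ can be modified within $B(z,2s)$, keeping their colors, starting points, and disjointness, so that:
\begin{itemize}
\item they first reach $S$ at points $p_1,\dots,p_4$ which are at distance at least $10\sqrt\theta s$ from each other and from the corners;
\item the $i$th path is joined, by a path of its color in $B(p_i,\sqrt\theta s)$, to a \emph{fence}.
\end{itemize}
Here a fence is a path of that color which crosses, parallel to the side of $S$, the parallelogram in $S$ of depth $\sqrt\theta s$ whose base is the segment of $\partial S$ of length $2\theta s$ centered at $p_i$. The value $10$ is immaterial.

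\subsubsection*{Anticoncentration}
Suppose that $Y_1,\dots,Y_k$ are independent and that each lies in any given closed interval of length $h$ with probability at most $1-c$. The Kolmogorov--Rogozin inequality \cite{Rog} states that, for every such interval $I$,
\begin{equation}\label{eq:KR}
\p[Y_1+\dots+Y_k\in I]\le L(ck)^{-1/2}.
\end{equation}

\subsection{Beads and gates}

A \emph{collar} is a self-avoiding circuit $C$ with exactly two open sites, which are not adjacent. These are its \emph{poles}, and the two closed arcs between them are its \emph{sides}. A \emph{passage} is an open path between the poles whose other sites lie in the interior of $C$. Let $\xi(C)$ be the minimal length of a passage, with $\xi(C)=\infty$ if there is none. We call $C$ a \emph{bead} if $\xi(C)<\infty$. A \emph{neck} of a bead is an interior site which lies on every passage.

An open path \emph{threads} $C$ if it contains a passage. An open path which starts and ends outside $C$ and visits its interior must thread $C$.

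A \emph{gate} of radius $R$ at $y$ is a path $\Lambda$ whose only open site is $y$, and whose two halves from $y$ both reach distance $R$ from $y$. An open path $P$ \emph{crosses} the gate if it contains $y$, both of its halves reach distance $R$ from $y$, and the neighbors of $y$ along $P$ and along $\Lambda$ alternate around $y$. We can always stop all four halves when they first reach distance $R$. We only consider gates which are crossed by at least one path.

\begin{lemma}\label{lem:neck}
Let $x$ be a neck of a bead $C$, at distance more than $R$ from both poles. There is a gate of radius $R$ at $x$ which is crossed by every passage. Its halves run from $x$ to the two sides of $C$ and then along these sides.
\end{lemma}

\begin{proof}
Closing $x$ destroys all passages. By duality, the two sides are therefore joined inside $C$ by a path whose only open site is $x$. This path separates the poles, so every passage goes across it at $x$. Extend its two ends along the sides up to the neighbors of a pole.
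\end{proof}

Let $E(x,r)$ be the event that there are three open paths from $x$ to $\partial B(x,r)$, disjoint except at $x$, which do not all lie in the same open cluster of $B(x,r)\setminus\{x\}$. Distinct crossing clusters are separated by two closed arms, so \eqref{eq:arms} gives
\begin{equation}\label{eq:five}
\p[E(x,r)]\le Lr^{-2}.
\end{equation}

\section{Every long path threads a bead}\label{sec:beads}

This section is devoted to the following proposition.

\begin{proposition}\label{prop:beads}
For every $\eps>0$ there is $s\in(0,\eps)$ such that, for large $n$, the following holds with probability at least $1-\eps$. Every open path in $\Omega_n$ of diameter at least $\eps n$ threads a bead $C\subseteq n\Omega$ of diameter at most $\eps n$ which has a neck $x$ such that $B(x,sn)$ lies in the interior of $C$ and $E(x,sn)$ occurs.
\end{proposition}

We first find a gate on every path, and then a bead at every gate.

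\subsection{There are gates on every path}

\begin{lemma}\label{lem:gates}
For every $\eps>0$ there is $\rho\in(0,1)$ such that, for large $r$ and with probability at least $1-\eps$, every open arm of $A(z;r,4r)$ crosses a gate of radius $\rho r$.
\end{lemma}

\begin{proof}
By RSW and BK, we can choose $M$ so that, with probability at least $1-\eps/2$, the annulus $A(z;2r,3r)$ has at most $M$ disjoint open arms. Let $\rho_0=1/(2M+2)$. By the six-arm bound, we can successively choose $\rho_{j+1}<\rho_j/4$ so that, with probability at least $1-\eps/2$, none of the annuli
\begin{equation}\label{eq:annuli}
A(y;\rho_{j+1}r,\rho_jr/2),\qquad y\in B(z,4r),\quad 0\le j<M,
\end{equation}
has six arms. We work on these two events.

For $0\le i\le M+1$, let $t_i=i/(M+1)$ and $A_i=A(z;(2-t_i)r,(3+t_i)r)$. Let $k_i$ be the maximal number of disjoint open arms of $A_i$. Since $M\ge k_0\ge k_1\ge\cdots$, there is $i\le M$ with $k_i=k_{i+1}$. Take a circuit $\Gamma$ around $A_i$ with exactly $k_i$ open sites, and take $k_i$ disjoint open arms of $A_{i+1}$. Each arm contains exactly one open site of $\Gamma$. Thus each of these sites has two open paths to distance $\rho_0r$, and the paths of different sites are disjoint.

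Let $y$ be an open site of $\Gamma$. One of the $M$ annuli \eqref{eq:annuli} around $y$, say the $j$th, contains no open site of $\Gamma$, so $\Gamma$ gives two closed arms across it. Another open site of $\Gamma$ within distance $\rho_{j+1}r$ of $y$ would bring the number of open arms to four, which is excluded. Hence $\Gamma$ contains a gate of radius $\rho_Mr$ at $y$. Every open arm of $A(z;r,4r)$ goes from the interior of $\Gamma$ to its exterior, and so crosses one of these gates.
\end{proof}

\subsection{From gates to beads}

A gate at $y$ divides the remaining neighbors of $y$ into two arcs. We call these its two \emph{directions}.

\begin{lemma}\label{lem:step}
Consider a gate of radius $R$ at $y$. Suppose that $2\le r_1<r_2<R$ and that $A(y;r_1,r_2)$ does not have six arms. Then there are a direction $N$ and a site $w\in A(y;r_1,r_2)$ with the following properties.
\begin{enumerate}[(i)]
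\item Every open path which leaves $y$ through $N$ visits $w$ by the time it reaches distance $r_2$.
\item There is a bead in $B(y,r_2)$ with poles $y,w$ which is threaded by every path crossing the gate. All of its passages leave $y$ through $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gate, stopped at distance $r_2$, cuts $B(y,r_2)$ into two parts. Each part contains an open arm of the annulus. If both contained two disjoint ones, there would be six arms. By Menger's theorem, all open arms in one of the parts therefore share a site $w$. Let $N$ be the direction of this part. Then (i) holds.

Let $V$ consist of $N$ and of all sites which can be reached from $N$ by stepping only onto open sites other than $y,w$. The set $V$ is connected, stays in the chosen part, and does not reach distance $r_2$. Let $C$ be a circuit of neighbors of $V$ which surrounds $V$. Its only possible open sites are $y$ and $w$. A path crossing the gate visits $N$, and both of its halves leave $B(y,r_2)$, so it meets $C$ at two distinct sites. Thus $C$ is a bead with poles $y,w$, and the path threads it. Finally, $C$ lies in the closure of the chosen part, which is a Jordan domain. The interior of $C$ is therefore contained in this part, which gives the last claim.
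\end{proof}

\begin{lemma}\label{lem:local}
For every $\eps>0$ there is $\sigma>0$ such that, for large $r$ and with probability at least $1-\eps$, the following holds. For every gate of radius $r$ at a site $y\in B(v,r)$, there is a bead $C\subseteq B(y,r/2)$ which is threaded by every path crossing the gate. Moreover, $C$ has a neck $x$ such that $B(x,\sigma r)$ lies in the interior of $C$ and $E(x,\sigma r)$ occurs.
\end{lemma}

\begin{proof}
In each of the three steps we discard an event of probability at most $\eps/3$.

\emph{Step 1. A neck far from the poles.}
Let $\rho_0=1$. Choose $\rho_{i+1}<\rho_i/4$ so that no annulus $A(y;\rho_{i+1}r,\rho_ir/2)$ with $y\in B(v,r)$ and $i\in\{0,1,2\}$ has six arms. Apply Lemma~\ref{lem:step} to these three annuli. Two of them give the same direction. Let $C$ be the bead given by the larger of the two, and $w$ the site given by the smaller. Then $w$ is a neck of $C$, at distance at least $\rho_3r$ from both poles. Write $\rho_3=4\kappa$.

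\emph{Step 2. A gap between necks.}
Fix a passage $P$, and list the poles and necks in their order along $P$. We claim that, for a small constant $\tau<\kappa$, some neck $x\in B(w,\kappa r)$ is at distance at least $\tau r$ from its successor $x'$ in the list.

Otherwise, following the list from $w$ until it leaves $B(w,\kappa r)$, we find necks in at least $\kappa/(L\tau)$ boxes of the $\tau r$-grid. By Lemma~\ref{lem:neck}, each of these boxes has four arms to distance $\kappa r/2$. By \eqref{eq:arms}, the expected number of boxes in $B(v,2r)$ with this property is $O(\tau^{-1+\gamma})$. The claim follows from Markov's inequality.

Let $H$ be the graph formed by the poles and the open interior sites of $C$. A site which separates $x$ from $x'$ in $H$ would be a neck between them on $P$. There is no such site, so $H$ contains two paths from $x$ to $x'$ which are disjoint apart from their endpoints. Since $x$ is a neck, it separates these paths in $H$ from the part of $P$ before $x$. We thus have three open paths from $x$ to distance $\tau r$, disjoint except at $x$, and not all in the same component of $H\setminus\{x\}$.

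\emph{Step 3. The neck $x$ is far from $C$.}
Choose $\sigma<\tau/4$ so that no annulus with radii $2\sigma r$ and $\tau r$ centered in $B(v,2r)$ has six arms. Suppose that a side of $C$ meets $B(x,\sigma r)$. Following it towards the two poles gives two closed arms of $A(x;2\sigma r,\tau r)$. The half of the gate of Lemma~\ref{lem:neck} which goes to the other side is a third, separated from them by $P$. Together with the three open paths, this makes six arms. Hence $B(x,\sigma r)$ lies in the interior of $C$, and Step 2 shows that $E(x,\sigma r)$ occurs.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:beads}}

Choose a finite set $Z\subseteq\partial\Omega$ which cuts $\partial\Omega$ into arcs of diameter less than $\eps/2$. By the one-arm estimate there is $\tau>0$ such that, with probability at least $1-\eps/3$, no open path of diameter at least $\eps n$ comes within $\tau n$ of $nZ$. Outside the $(\tau/2)$-ne\-igh\-bor\-hood of $Z$, the arcs are at positive distance from each other. So for a small $\kappa<\eps/20$, each such path contains a site at distance at least $20\kappa n$ from $n\partial\Omega$.

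The path therefore contains an arm of $A(z;\kappa n,4\kappa n)$ for some point $z$ of the $\kappa n$-grid with $B(z,6\kappa n)\subseteq n\Omega$. Apply Lemma~\ref{lem:gates} to this bounded number of annuli. Then apply Lemma~\ref{lem:local}, with $r=\rho\kappa n$, to the bounded number of points of the $r$-grid in $n\Omega$. \qed

\section{The length of a bead fluctuates}\label{sec:fluct}

Let $S\subseteq W$ be boxes and let $c,h>0$. We call $S$ a \emph{$(c,h)$-switch in $W$} if there is a collar $C\subseteq W$ with $S$ in its interior such that, for every closed interval $I$ of length $h$,
\begin{equation}\label{eq:switch}
\p[\xi(C)<\infty,\ \xi(C)\notin I\mid\text{the configuration off }S]\ge c.
\end{equation}
This property is determined by the configuration in $W\setminus S$.

Given $\ell,\sigma,c,h$, call a site $v$ \emph{regular} if the following is true. For every gate of radius $\ell$ at a site of $B(v,\ell)$, there is a point $z$ of the $\sigma\ell$-grid such that $B(z,\sigma\ell)$ is a $(c,h)$-switch in $B(v,2\ell)$ and is visited by every path crossing the gate. Regularity is determined by the configuration in $B(v,2\ell)$.

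Let $q(s,h)$ be the probability that $B(0,s)$ contains an open path of diameter at least $s/10$ and length at most $h$. Our aim in this section is the following estimate, whose constants do not depend on the scale.

\begin{proposition}\label{prop:regular}
For every $\eps>0$ there are $\sigma,c>0$ such that, whenever $\ell$ is large and $q(\sigma\ell,h)\le c$, a given site is regular with probability at least $1-\eps$.
\end{proposition}

The main input is the following lemma.

\begin{lemma}\label{lem:fluct}
For every $\eps>0$ there is $c>0$ such that the following holds with probability at least $1-\eps$ whenever $s$ is large and $q(s,h)\le c$. Every bead $C$ which contains $B(z,3s)$ in its interior and has a neck in $S=B(z,s)$ satisfies \eqref{eq:switch} for all closed intervals $I$ of length $h$.
\end{lemma}

\begin{proof}
Write $\p'$ for the conditional law given the configuration off $S$. Under $\p'$, the configuration in $S$ is ordinary percolation.

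\emph{Step 1. Landing the arms.}
Choose $\theta$ so that $\p[\mathrm{Sep}]\ge1-\eps/2$. Then $\p'[\mathrm{Sep}]\ge1/2$ with probability at least $1-\eps$. Fix a configuration off $S$ with this property, and let $C$ be as in the statement. By Lemma~\ref{lem:neck}, there are four disjoint paths of alternating colors from $C$ to $S$. The first and third are open and start at the poles $a$ and $b$. The second and fourth are closed and start on the two sides. We call these poles and sides the four \emph{targets}. Up to their first visit to $S$, the paths only use the fixed configuration.

On $\mathrm{Sep}$, round the points $p_i$ to a grid of mesh $\theta s/2$ on $\partial S$. The number of outcomes is at most some $N=N(\theta)$, so one outcome $(p_1',\dots,p_4')$ has $\p'$-probability at least $1/(2N)$. Let $U_i=S\cap B(p'_i,2\sqrt\theta s)$. Let $D_i\subseteq U_i$ be the parallelogram of depth $\sqrt\theta s$ with base of length $\theta s$ centered at $p_i'$.

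Let $F_i$ be the event that the $i$th target is joined inside $C$ to a crossing of $D_i$ parallel to its base, using only sites of the $i$th color and no site of $S\setminus U_i$. Then $\p'[F_i]\ge1/(2N)$. The event $F_i$ depends only on $U_i$ and is increasing in the $i$th color.

\emph{Step 2. Forcing the passage through a tube.}
Fix two oriented tubes $T_1,T_2\subseteq B(z,s/2)$, whose shapes do not depend on $s$. The tube $T_1$ is straight. The tube $T_2$ is U-shaped and crosses $T_1$ transversally in two rhombi $J,J'$ at distance at least $s/10$ from each other. We orient the tubes so that $T_1$ meets $J$ first and $T_2$ meets $J'$ first.

Fix $j\in\{1,2\}$. Choose a corridor in $S$ which starts at the base of $D_1$, runs through $D_1$, follows the middle third of $T_j$ in the forward direction, and ends by running through $D_3$ to its base. We take it to avoid $U_2$, $U_4$, and the rest of $T_j$. It cuts $S$ into two parts. Each part contains one of $U_2,U_4$ and one of the two outer thirds of $T_j$.

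Consider the following three events:
\begin{itemize}
\item $F_1$ and $F_3$ occur and the corridor has an open lengthwise crossing;
\item $F_2$ occurs, and a closed path in the part containing $U_2$ runs from the base of $D_2$ through $D_2$ and joins a closed lengthwise crossing of the outer third of $T_j$ in that part;
\item the same, with $4$ in place of $2$.
\end{itemize}
We confine the connecting paths to fixed corridors, chosen so that the three events depend on disjoint regions. By RSW and FKG within each region, their intersection has $\p'$-probability at least some $c_1=c_1(\theta)\in(0,1)$.

On this intersection we have $\xi(C)<\infty$. Also, the two closed crossings of $T_j$ are attached by closed paths to the two sides of $C$. A passage from $a$ to $b$ can thus only get through by the channel between them, and so it contains a forward crossing of $T_j$.

\emph{Step 3. Exchanging the ends.}
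Let $c=c_1^2/8$, and suppose that \eqref{eq:switch} fails for $I=[t,t+h]$. Let $G_j$ be the event that some passage from $a$ to $b$ has length at most $t+h$ and contains a forward crossing of $T_j$. By Step 2, we have $\p'[G_j]\ge c_1-c\ge c_1/2$. Both events are increasing, so
\[
\p'[G_1\cap G_2]\ge c_1^2/4=2c.
\]

On $G_1\cap G_2$, let $P_1,P_2$ be such passages. The crossing of $T_1$ traverses $J$ and later $J'$. The crossing of $T_2$ traverses $J'$ and later $J$, in the transverse direction. Hence there are sites $p\in J$ and $p'\in J'$ such that $P_1$ visits $p$ before $p'$, while $P_2$ visits $p'$ before $p$.

Following $P_1$ to $p$ and then $P_2$ gives one open walk from $a$ to $b$. Following $P_2$ to $p'$ and then $P_1$ gives another. Adding their lengths, we get
\[
2\xi(C)\le\len(P_1)+\len(P_2)-\len(P_1[p,p'])-\len(P_2[p',p]).
\]
The two omitted subpaths lie in $S$ and have diameter at least $s/10$. Outside an event of probability $q(s,h)\le c$, both have length greater than $h$, and then $\xi(C)<t$. Therefore $\p'[\xi(C)<t]\ge c$, which contradicts the failure of \eqref{eq:switch}.
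\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Apply Lemma~\ref{lem:local} with $r=\ell$ and error $\eps/2$, and write its constant as $5\sigma$. Apply Lemma~\ref{lem:fluct} with $s=\sigma\ell$ to the boundedly many points of the $\sigma\ell$-grid in $B(v,2\ell)$, with total error $\eps/2$.

Given a gate, let $C$ and $x$ be as in Lemma~\ref{lem:local}, and let $z$ be a grid point within distance $\sigma\ell$ of $x$. Then $B(z,3\sigma\ell)$ lies in the interior of $C$, so $B(z,\sigma\ell)$ is a switch in $B(v,2\ell)$. Every path crossing the gate visits it at $x$.
\end{proof}

\section{Ruling out ties}\label{sec:ties}

We now prove Theorem~\ref{thm:ties}. We first show that every gate has switches at many scales, and then estimate the probability of a tie at a fixed site.

\subsection{There are switches at many scales around every gate}

Fix $s>0$ and $K\ge1$. For a constant $R\ge100$ to be chosen, let $\ell_j=R^{-j}sn$ for $1\le j\le K$. Let $h=4\delta a_n$.

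For a site $x$, let $x_j$ be a nearest point of the $\ell_j$-grid. Call $j$ \emph{good for $x$} if:
\begin{itemize}
\item $A(x_j;10\ell_j,R\ell_j/4)$ does not have six arms;
\item every point of the $\ell_j$-grid in $A(x_j;7\ell_j,R\ell_j/3)$ is regular with parameters $\ell_j,\sigma,c,h$.
\end{itemize}
Here $\sigma,c$ are given by Proposition~\ref{prop:regular} with $\eps=R^{-4-\gamma}$. By \eqref{eq:adm}, if $\delta$ is small depending on $s,K$ and $n$ is large, then $q(\sigma\ell_j,h)\le c$ for all $j\le K$. We assume this from now on.

A given $j$ then fails to be good with probability at most $LR^{-2-\gamma}$, where $L$ does not depend on $R$. Whether it is good is determined in $A(x;4\ell_j,R\ell_j/2)$, and these annuli are disjoint. Fix $\beta>0$ with $(2+\gamma)(1-\beta)>2$. Call $x$ \emph{rich} if at least $\beta K$ indices are good for it.

\begin{lemma}\label{lem:rich}
If $R$ is a large enough constant, then all sites of $\Omega_n$ are rich with probability at least $1-Ls^{-2}2^{-K}$.
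\end{lemma}

\begin{proof}
As $x$ ranges over $\Omega_n$, the sequence $(x_1,\dots,x_K)$ takes at most $Ls^{-2}(LR^2)^K$ values. By independence across the annuli, a given sequence has fewer than $\beta K$ good indices with probability at most $2^K(LR^{-2-\gamma})^{(1-\beta)K}$. The result follows from a union bound and the choice of $\beta$.
\end{proof}

This fixes $R,\sigma,c$ as absolute constants. Let $\mathcal L_j(x)$ be the set of pairs $(S,W)=(B(z,\sigma\ell_j),B(v,2\ell_j))$ such that $S\subseteq W$, the point $z$ is in the $\sigma\ell_j$-grid, and $v$ is in the $\ell_j$-grid with $8\ell_j\le|v-x|\le R\ell_j/3$. Its size is at most an absolute constant $N_0$. The boxes $W$ belonging to different $j$ are disjoint, avoid $x$ and its neighbors, and lie in the interior of $B(x,sn)$.

\begin{lemma}\label{lem:good}
Suppose that $j$ is good for $x$, and consider a gate of radius $sn$ at $x$. There is $(S,W)\in\mathcal L_j(x)$ such that $S$ is a $(c,h)$-switch in $W$ and is visited by every path crossing the gate.
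\end{lemma}

\begin{proof}
The annulus $A(x;9\ell_j,R\ell_j/4+\ell_j)$ does not have six arms. Lemma~\ref{lem:step} gives a bead with poles $x$ and $w$, where $w$ is in this annulus. Removing $x$ from its circuit leaves a gate of radius $\ell_j$ at $w$. Every path crossing the original gate threads the bead, and so crosses the new gate. Now use the regularity of a grid point within distance $\ell_j$ of $w$.
\end{proof}

\subsection{Ties at a fixed site}

Let $B(x,sn)\subseteq n\Omega$, and let $A,B\subseteq\Omega_n$ be deterministic. Let $\mathrm{Tie}(x;A,B)$ be the event that all of the following hold:
\begin{itemize}
\item $x$ is rich and $E(x,sn)$ occurs;
\item there are $2\delta$-geodesics $P,Q$ from $A$ to $B$ whose endpoints lie outside $B(x,sn)$;
\item some subpath $P'$ of $P$ crosses a gate of radius $sn$ at $x$ and is disjoint from $Q$.
\end{itemize}

\begin{lemma}\label{lem:tie}
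For large $K$,
\[
\p[\mathrm{Tie}(x;A,B)\mid\text{the configuration off }B(x,sn)]\le LK^{-1/2}(sn)^{-2}.
\]
\end{lemma}

\begin{proof}
At the cost of a factor $30$, we fix the neighbors $x^-,x^+$ of $x$ along $P$.

\emph{Step 1. Conditioning.}
Choose $(S_j,W_j)$ uniformly in $\mathcal L_j(x)$, independently for $1\le j\le K$ and independently of the percolation. If $S_j$ is a switch in $W_j$, let $C_j$ be the first collar witnessing this in some fixed order. It is determined by the configuration in $W_j\setminus S_j$. Call $j$ \emph{live} if $S_j$ is a switch in $W_j$ and $\xi(C_j)<\infty$.

Let $\mathcal G$ be generated by the chosen boxes, the set of live indices, and the configuration outside the live boxes $S_j$. Given $\mathcal G$, the configurations in the live boxes are independent, and each is percolation conditioned on $\xi(C_j)<\infty$. By \eqref{eq:switch}, each live $\xi(C_j)$ lies in any given closed interval of length $h$ with conditional probability at most $1-c$.

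\emph{Step 2. Connectivity is unaffected by the live boxes.}
Call an open path in $B(x,sn)$ a \emph{traversal} if it has both endpoints on $\partial B(x,sn)$ and visits $x^-,x,x^+$ consecutively. Let $\mathcal J$ be the set of live $j$ such that every traversal threads $C_j$. We claim that $\mathcal J$ and $E(x,sn)$ are $\mathcal G$-measurable.

Take two configurations with the same $\mathcal G$-data, and an open path of the first one with endpoints outside the boxes $W_j$. In each live bead which it threads, replace its passage by a passage of the second configuration. This gives an open path of the second configuration which threads the same live beads and is unchanged outside them. Disjoint paths stay disjoint, since a path threading a bead uses both of its poles. The claim follows.

\emph{Step 3. Anticoncentration.}
Consider the open paths in $\Omega_n$ from $A$ to $B$ with endpoints outside $B(x,sn)$. Let $F$ be the minimal length of one which threads every $C_j$ with $j\in\mathcal J$. Let $G$ be the minimal length of one which enters the interior of none of them.

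Condition further on the live boxes with $j\notin\mathcal J$. Then $G$ is determined. The passages can be optimized separately, so
\[
F=F_0+\sum_{j\in\mathcal J}\xi(C_j),
\]
where $F_0$ is also determined. Put $k=\beta K/(2N_0)$, and let $\mathcal E$ be the event that $E(x,sn)$ occurs, $|\mathcal J|\ge k$, both $F$ and $G$ are finite, and $|F-G|\le h/2$. By \eqref{eq:KR}, \eqref{eq:five}, and Step 2,
\begin{equation}\label{eq:anti}
\p[\mathcal E\mid\text{the configuration off }B(x,sn)]\le L(ck)^{-1/2}(sn)^{-2}.
\end{equation}

\emph{Step 4. Conclusion.}
Fix a configuration in $\mathrm{Tie}(x;A,B)$ with the given $x^\pm$. Every traversal crosses the same gate as $P'$, because it uses the same neighbors of $x$. For each good $j$, with probability at least $1/N_0$ we choose the pair given by Lemma~\ref{lem:good}. In that case every traversal visits $S_j$, and so threads $C_j$. Since $P'$ contains a traversal, $j$ is live and belongs to $\mathcal J$. For large $K$, we therefore have $|\mathcal J|\ge k$ with probability at least $1/2$ over the choice of boxes.

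The path $P'$ threads every $C_j$ with $j\in\mathcal J$. The path $Q$ avoids their poles, and hence their interiors. Thus $F$ and $G$ both lie between $d_n(A,B)$ and $d_n(A,B)+2\delta a_n$. It follows that the probability of the tie, with the given $x^\pm$, is at most twice \eqref{eq:anti}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ties}}

Let $\eps'<\eps/100$ be arbitrarily small, and let $s$ be given by Proposition~\ref{prop:beads} for $\eps'$. We work on the event of that proposition and the event of Lemma~\ref{lem:rich}.

Given any four points, a path of diameter at least $\eps n$ has a subpath of diameter at least $\eps'n$ which stays at distance at least $\eps n/20$ from them. By Proposition~\ref{prop:beads} and Lemma~\ref{lem:neck}, an open path in $\Omega_n$ of diameter at least $\eps n$ therefore crosses a gate of radius $sn$ at a site $x$ such that $B(x,sn)\subseteq n\Omega$, the event $E(x,sn)$ occurs, and $x$ is at distance more than $2sn$ from the given points.

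Suppose that (i) fails. Apply this observation to the subpath of $P$ missed by $Q$, with the endpoints of $P$ and $Q$ as the given points. Then $\mathrm{Tie}(x;A_n,B_n)$ occurs for some $x$. By Lemma~\ref{lem:tie} and a sum over the $O(n^2)$ sites, this has probability at most $Ls^{-2}K^{-1/2}$.

Suppose that (ii) fails, and let $P'\subseteq P_2$ be missed by $Q$. The observation gives sites $a\in P_1$, $b\in P_3$, and $x\in P'$ as above, whose boxes of radius $sn$ are disjoint. The subpath $P[a,b]$ is a $\delta$-geodesic. Replacing $P_2$ by $Q$ in it and erasing loops gives a $2\delta$-geodesic from $a$ to $b$ which misses $P'$. Hence
\[
E(a,sn)\cap E(b,sn)\cap\mathrm{Tie}(x;\{a\},\{b\})
\]
occurs. By independence, \eqref{eq:five}, and Lemma~\ref{lem:tie}, the sum of the probabilities of these events over all such triples is at most $Ls^{-6}K^{-1/2}$.

Altogether, for small $\delta$ and large $n$, the probability of failure is at most
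\[
\eps'+Ls^{-2}2^{-K}+Ls^{-6}K^{-1/2}.
\]
We conclude by choosing first $\eps'$ small and then $K$ large. \qed

\section{Completion of the proofs}\label{sec:limit}

Throughout this section we assume (C).

\subsection{Passing to the limit}

We first check that the sequence $(a_n)$ in (C) is admissible. By RSW and BK, the number of clusters of $\Omega_n$ of diameter at least $\eps n$ is tight. For each fixed $m$, the limiting map $\phi$ is uniformly continuous. So with probability tending to $1$ as $n\to\infty$ and then $\delta\to0$, no open path in $\Omega_n$ has diameter at least $\eps n$ and length at most $\delta a_n$. Covering $B(0,n)$ by boundedly many overlapping translates of a box in $n\Omega$ gives \eqref{eq:adm}.

We work in a coupling in which the convergence (C) is almost sure, and in which $(u_n,v_n)$ converges to a pair $(u,v)$ with conditional law $(\mu/\mu(X))^{\otimes2}$. The space $X$ is geodesic, being a limit of rescaled connected graphs.

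Let $\eta$ be a geodesic of $X$, and take any sites converging to its endpoints. These sites can be joined by open paths whose lengths exceed the optimum by $o(a_n)$ and which, run at speed $a_n$, converge uniformly to $\eta$. Indeed, approximate the points of a slowly refining subdivision of $\eta$, join consecutive ones by shortest paths, and erase loops. The erased loops have total length $o(a_n)$. We call such paths \emph{approximations} of $\eta$.

Fix $\eps_0>0$. For each $k\ge1$, we can choose $\delta_k,s_k,\rho_k>0$ so that, for large $n$, the following hold with probability at least $1-\eps_02^{-k}$.
\begin{enumerate}[(a)]
\item The conclusion of Theorem~\ref{thm:ties}(ii) holds with $\eps=1/k$ and $\delta=\delta_k$.
\item Every open path in $\Omega_n$ of diameter at least $n/k$ threads a bead of diameter at most $n/k$ whose interior contains the box of radius $s_kn$ around one of its necks.
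\item No annulus $A(y;\rho_kn,n/k)$ with $y\in\Omega_n$ has five disjoint open arms.
\item For $y\in\{u_n,v_n\}$, this annulus does not have two disjoint open arms.
\end{enumerate}
Only (d) needs an argument. By BK and \eqref{eq:arms}, the expected number of sites $y\in\Omega_n$ which are joined to distance $\rho n$ and have two disjoint open arms across $A(y;\rho n,n/k)$ is at most
\[
Ln^2\alpha_1(0,\rho n)\,\alpha_1(\rho n,n/k)^2\le L_k\,\rho^\gamma n^2\alpha_1(0,n).
\]
Since $\mu_n(X_n)\to\mu(X)>0$ and $X_n$ has diameter of order $n$, (d) follows from Markov's inequality.

By the reverse Fatou lemma, with probability at least $1-\eps_0$ there is a subsequence along which, for every $k$, (a)--(d) eventually hold. We argue deterministically along such a subsequence. As $\eps_0$ is arbitrary, the conclusions about $X$ hold almost surely.

\subsection{Number of geodesics and the scaling limit}

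\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Suppose that $\eta'\ne\eta|_{[s,t]}$ is a geodesic from $\eta(s)$ to $\eta(t)$. Then there is a closed interval $I\subseteq(s,t)$ of positive length such that $\eta(I)$ is disjoint from $\eta'$. For large $k$, the images under $\phi$ of $\eta([0,s])$, $\eta(I)$, and $\eta([t,T])$ all have diameter greater than $1/k$.

Take approximations of $\eta$, and divide them at sites converging to $\eta(s)$ and $\eta(t)$. Take approximations of $\eta'$ between these sites. For large $n$, the latter miss the subpath corresponding to $I$. This contradicts (a) and proves (i).

For (ii), consider finitely many distinct geodesics of length $T$ from $y$ to $y'$. Choose $t_0>0$ so that their restrictions to $[t_0,T-t_0]$ are distinct. For large $k$, each of their images under $\phi$ reaches distance more than $1/k$ from $\phi(y)$ during $[0,t_0)$, and from $\phi(y')$ during $(T-t_0,T]$. Approximate them with common endpoints $y_n,y_n'$.

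By (c) and Menger's theorem, some set of at most four sites meets every open arm of $A(y_n;\rho_kn,n/k)$. Pass to a further subsequence along which these sites converge. Each of our geodesics then visits one of at most four points at a time in $(0,t_0)$. The time is positive because the images of these points are at distance at least $\rho_k$ from $\phi(y)$. The same holds at the other end. By (i), two of our geodesics which use the same pair of points agree on $[t_0,T-t_0]$. So there are at most $4\cdot4$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Repeat the last argument for the pair $(u,v)$, with endpoints $u_n,v_n$ and with (d) in place of (c). Each set of four sites is replaced by a single site. Hence there is a.s.\ only one geodesic $\eta$ from $u$ to $v$, which is the first assertion.

We now return to the full sequence. By the Arzel\`a--Ascoli theorem, every subsequence of the paths $P_n$, run at speed $a_n$, has a further subsequence which converges uniformly to a geodesic from $u$ to $v$. This limit must be $\eta$. So $P_n\to\eta$ uniformly, and therefore $\phi_n\circ P_n\to\phi\circ\eta$ uniformly.
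\end{proof}

\subsection{Strong confluence and the geodesic frame}

With Theorem~\ref{thm:structure}(i) in hand, the remaining deductions follow the pattern of \cite[Section 5]{MQ}.

\begin{proof}[Proof of Theorem~\ref{thm:confluence}]
We first show that if geodesics $\eta_i$ converge uniformly to $\eta\colon[0,T]\to X$ and $0<t_0<T/2$, then $\eta_i$ contains $\eta([t_0,T-t_0])$ for large $i$.

Choose a closed interval $I\subseteq(0,t_0)$ and $k$ such that $\phi(\eta(I))$ has diameter greater than $1/k$ and is at distance greater than $3/k$ from $\phi(\eta(0))$ and $\phi(\eta(T))$. By (b), the part corresponding to $I$ of an approximation of $\eta$ threads a bead $C_n$ with a neck $x_n$ such that $B(x_n,s_kn)$ lies inside $C_n$. Along a subsequence, $x_n\to\eta(t)$ for some $t\in I$.

Fix a large $i$. For large $n$, an approximation of $\eta_i$ has its endpoints outside $C_n$ and visits $B(x_n,s_kn)$. It therefore threads $C_n$ and contains $x_n$. Hence $\eta_i$ contains $\eta(t)$. In the same way, it contains $\eta(t')$ for some $t'\in(T-t_0,T)$. By Theorem~\ref{thm:structure}(i), it contains $\eta([t,t'])$, as claimed.

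If the theorem fails for some $\eps$, take counterexamples $(\eta_i,\eta_i')$ whose Hausdorff distances tend to $0$, where $\eta_i$ has length $T_i\ge2\eps$. After passing to a subsequence and possibly reversing $\eta_i'$, both sequences converge uniformly to one geodesic $\eta$ of length $T$. For large $i$, both contain $\eta([\eps/2,T-\eps/2])$. The path $\eta_i$ visits the ends of this segment at times tending to $\eps/2$ and $T-\eps/2$. So the segment contains $\eta_i([\eps,T_i-\eps])$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frame}]
Take a countable dense subset of $X$, and choose a geodesic between each pair of its points. Let $\eta\colon[0,T]\to X$ be a geodesic and let $0<s<t<T$. By compactness and Theorem~\ref{thm:structure}(i), chosen geodesics whose endpoints tend to $\eta(s)$ and $\eta(t)$ converge to $\eta|_{[s,t]}$. By Theorem~\ref{thm:confluence}, their union contains $\eta((s,t))$. The chosen geodesics thus cover the frame. Each is isometric to an interval, and the frame contains a non-trivial interval, so its dimension is one.
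\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~Aizenman and A.~Burchard. H\"older regularity and dimension bounds for random curves. \emph{Duke Math. J.} 99, 1999.

\bibitem{AMY} V.~Ambrosio, J.~Miller, and Y.~Yuan. Tightness of approximations to metrics on non-simple conformal loop ensemble gaskets. Preprint, 2025.

\bibitem{BN} V.~Beffara and P.~Nolin. On monochromatic arm exponents for 2D critical percolation. \emph{Ann. Probab.} 39, 2011.

\bibitem{BC} J.~van den Berg and R.~Conijn. The gaps between the sizes of large clusters in 2D critical percolation. \emph{Electron. Commun. Probab.} 18, 2013.

\bibitem{BK} M.~Bhatia and K.~Kavvadias. Strong confluence of geodesics in Liouville quantum gravity. arXiv:2512.09219.

\bibitem{BCK} G.~Blanc, N.~Curien, and J.~Kahn. Geodesics in planar Poisson roads random metric. arXiv:2407.07887.

\bibitem{CCK} F.~Camia, R.~Conijn, and D.~Kiss. Conformal measure ensembles for percolation and the FK--Ising model. In \emph{Sojourns in Probability Theory and Statistical Physics II}. Springer, 2019.

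\bibitem{CN} F.~Camia and C.~M. Newman. Two-dimensional critical percolation: the full scaling limit. \emph{Comm. Math. Phys.} 268, 2006.

\bibitem{Con} A.~Coniglio. Cluster structure near the percolation threshold. \emph{J. Phys. A} 15, 1982.

\bibitem{DHS} M.~Damron, J.~Hanson, and P.~Sosoe. Strict inequality for the chemical distance exponent in two-dimensional critical percolation. \emph{Comm. Pure Appl. Math.} 74, 2021.

\bibitem{DMMY} I.~\DJ ankovi\'c, M.~Markering, J.~Miller, and Y.~Yuan. The scaling limit of random walk and the intrinsic metric on planar critical percolation. arXiv:2604.14122.

\bibitem{DFH} J.~Ding, Z.~Fan, and L.-J. Huang. Uniqueness and dimension for the geodesic of the critical long-range percolation metric. arXiv:2506.10511.

\bibitem{GPS} C.~Garban, G.~Pete, and O.~Schramm. Pivotal, cluster, and interface measures for critical planar percolation. \emph{J. Amer. Math. Soc.} 26, 2013.

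\bibitem{Kes} H.~Kesten. Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} 109, 1987.

\bibitem{MQ} J.~Miller and W.~Qian. Geodesics in the Brownian map: strong confluence and geometric structure. arXiv:2008.02242.

\bibitem{MQ2} J.~Miller and W.~Qian. The geodesics in Liouville quantum gravity are not Schramm--Loewner evolutions. \emph{Probab. Theory Related Fields} 177, 2020.

\bibitem{MY} J.~Miller and Y.~Yuan. Existence and uniqueness of the conformally covariant geodesic metric on non-simple conformal loop ensemble gaskets. Preprint, 2025.

\bibitem{Nol} P.~Nolin. Near-critical percolation in two dimensions. \emph{Electron. J. Probab.} 13, 2008.

\bibitem{PSAH} N.~Pos\'e, K.~J. Schrenk, N.~A.~M. Ara\'ujo, and H.~J. Herrmann. Shortest path and Schramm--Loewner evolution. \emph{Sci. Rep.} 4, 2014.

\bibitem{Rog} B.~A. Rogozin. An estimate for concentration functions. \emph{Theory Probab. Appl.} 6, 1961.

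\bibitem{Sch} O.~Schramm. Conformally invariant scaling limits: an overview and a collection of problems. In \emph{Proceedings of the ICM, Madrid 2006}, Vol.~I.

\bibitem{SW} S.~Smirnov and W.~Werner. Critical exponents for two-dimensional percolation. \emph{Math. Res. Lett.} 8, 2001.

\end{thebibliography}

\end{document}
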